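# Regularized Stein thinning: sharp consistency and faster-than-Monte-Carlo convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bénard, Staber and Da Veiga proved that regularized Stein thinning is consistent under exponential-moment, ergodicity and growth conditions. We replace these by necessary and sufficient conditions. We then show that the algorithm beats independent sampling in every dimension. Each integrand in the Stein RKHS has error $o_P(m^{-1/2})$, and a dense class has error $O_P(1/m)$ up to logarithms. The kernel Stein discrepancy itself is $o(m^{-1/2})$ on $\mathbb R^d$ after an explicit change of the selection kernel, and on the torus without any change. The torus result also covers kernel herding.

## 1. Setting and previous results

Let $P$ have a positive $C^2$ density $p$ on $\mathbb R^d$, with score $s=\nabla\log p$. As in [1], $P$ is distantly dissipative and the base kernel is the inverse multiquadric (IMQ)
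$$k(x,y)=\phi(x-y),\qquad \phi(z)=(c+|z|^2/\ell^2)^{-\beta},\qquad c,\ell>0,\quad 0<\beta<1 .$$
We assume that $s$ is Lipschitz. This is a hypothesis of the result (CC) below, on which the proof in [1] also relies.

The Stein kernel is
$$k_p(x,y)=\sum_i(s_i(x)+\partial_{x_i})(s_i(y)+\partial_{y_i})k(x,y).$$
Let $\mathcal H$ be its reproducing kernel Hilbert space, with norm $\|\cdot\|$. Put $\Phi(x)=k_p(x,\cdot)$ and $\kappa(x)=k_p(x,x)$. We write $\mu f=\int f\,d\mu$, so that $\mathrm{KSD}(\mu)=\|\mu\Phi\|$. By [3, Proposition 1 and Theorem 8], $P\Phi=0$, and for probability measures $\mu_n$,
$$\|\mu_n\Phi\|\to0\quad\text{implies}\quad \mu_n\Rightarrow P. \tag{CC}$$

Put $V=\log\max p-\log p$ and $r=\sum_i(\partial_i^2\log p)_+$. Under our assumptions $P$ has all moments, $\kappa\asymp1+|x|^2$, and $0\le r,V\le C\kappa$.

Given a finite candidate set $\mathcal X$ and $\lambda\ge0$, *regularized Stein thinning* [1] chooses
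$$x_t\in\arg\min_{\mathcal X}J_t,\qquad J_t=2S_{t-1}+\kappa+r+\lambda tV,\qquad S_t=\sum_{i\le t}\Phi(x_i). \tag{1}$$
It outputs $Q_m=\frac1m\sum_{t\le m}\delta_{x_t}$. The default is $\lambda=1/m$. Ordinary Stein thinning [2] is the case $r=0$, $\lambda=0$, and all our results hold for it too.

**Consistency.** The main theorem of [1] (Theorem 3.6) takes $\mathcal X$ to be the first $n$ states of a geometrically ergodic Markov chain satisfying four moment conditions. It proves $Q_m\Rightarrow P$ almost surely if
$$(\log n)^\alpha<m<n\ \text{ for some }\alpha>1,\qquad \lambda=o(\log m/m).$$
The theorems for ordinary Stein thinning in [2, 4] also tie $m$ to $n$.

**Rates.** The best bound we know for ordinary Stein thinning is [2, Theorem 1]:
$$\mathrm{KSD}(Q_m)^2\le\min_w\mathrm{KSD}(w)^2+\frac{1+\log m}{m}\max_{\mathcal X}\kappa, \tag{2}$$
where $w$ ranges over probability measures on $\mathcal X$. The version in [1] has extra terms for the regularizers. Li, Dwivedi and Mackey [5] point out that the known guarantee is no better than that of independent sampling; see also the 2026 monograph [6]. They obtain $\widetilde O(1/\min(m,\sqrt n))$ with a different, randomized algorithm.

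For greedy selection over the whole space, the known general rates are $O(\sqrt{\log m/m})$ for Stein points [7] and $O(m^{-1/2})$ for kernel herding [9]. The hypothesis behind the $O(1/m)$ herding bound of [8] fails in infinite dimensions [9]. Sharper results exist for special kernels and the uniform target, such as the Bernoulli kernel on the circle [11] and singular Riesz and Green kernels [12].

## 2. New results

**Theorem 1 (sharp consistency).** Let $\mathcal X_n$ be arbitrary nonempty finite subsets of $\mathbb R^d$, and let $m=m_n\ge1$ and $\lambda=\lambda_n\ge0$. The following are equivalent.

1. $\mathrm{KSD}(Q_m)\to0$.
2. $Q_m\Rightarrow P$.
3. $m_n\to\infty$, $\lambda_n\to0$, and every nonempty open set meets $\mathcal X_n$ for all large $n$.

The condition on $\mathcal X_n$ holds almost surely for the output of any positive Harris chain whose invariant law dominates $P$. No moment condition, mixing rate, or relation between $m$ and $n$ is needed.

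**Theorem 2 (finite samples).** Run (1) on a compact set $\mathcal X$, with any continuous kernel and any continuous $r,V\ge0$. For a probability measure $w$ on $\mathcal X$, put
$$\varepsilon=\|w\Phi\|,\qquad \sigma^2=w(\kappa+r+\lambda(m+1)V),\qquad \bar\kappa=\max_{\mathcal X}\kappa.$$
Then
$$\|Q_t\Phi\|\le\varepsilon+\sigma/\sqrt t\qquad(1\le t\le m), \tag{3}$$
$$\int|(Q_m\Phi)(y)|\,w(dy)\le2\varepsilon^2+\frac{2\sigma^2+\bar\kappa(1+\log m)}{m}. \tag{4}$$

Bound (3) removes the logarithm from (2) and replaces the maximum by an average. Bound (4) has the faster order $1/m$, up to a logarithm.

The next theorem uses only part of Assumption 3.5 of [1].

**(M)** The chain $(Z_i)$ is $W$-uniformly ergodic for some function $W\ge1$, with invariant law $\Pi\gg P$. With $\omega=dP/d\Pi$, there is $\gamma>0$ such that
$$\sup_i\mathbb E\exp\big(\gamma\max(1,\omega(Z_i)^2)\,\kappa(Z_i)\big)<\infty.$$

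**Theorem 3 (beating Monte Carlo on $\mathbb R^d$).** Assume (M). Let $\mathcal X=\{Z_1,\dots,Z_n\}$, $(\log n)^5\le m\le n$ and $\lambda=O(1/m)$.

(a) $\mathrm{KSD}(Q_m)=O_P(m^{-1/2})$. If $m=o(n)$, then
$$m\,\mathrm{KSD}(Q_m)^2\le P\kappa-\tfrac12\iint|k_p|\,dP\,dP+o_P(1).$$

(b) For every $h\in\mathcal H$, $Q_mh-Ph=o_P(m^{-1/2})$. If $h=\int k_p(\cdot,y)\psi(y)P(dy)$ with $\psi$ bounded and measurable, then
$$Q_mh-Ph=O_P\Big(\frac{\log m\,\log n}{m}\Big).$$

(c) Let $Q_m'$ be the output of (1) run with the base kernel $k'(x,y)=(1+x\cdot y)(\phi-\Delta\phi)(x-y)$. Then, in the original IMQ discrepancy,
$$\mathrm{KSD}(Q'_m)=o_P(m^{-1/2}).$$

For comparison, $m$ independent draws from $P$ have $\mathbb E[m\,\mathrm{KSD}^2]=P\kappa$, and error of exact order $m^{-1/2}$ for every nonzero $h\in\mathcal H$.

On the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ no change of kernel is needed. Let $k(x,y)=\sum_{\xi\in\mathbb Z^d}\hat k(\xi)e^{i\xi\cdot(x-y)}$ be a real kernel such that, for some $A\geq1$,
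$$A^{-1}e^{-A|\xi|}\le\hat k(\xi)\le Ae^{-|\xi|/A}. \tag{5}$$
The IMQ kernel in the chordal distance is an example (Section 7). We treat two cases.

- **Stein case:** $p$ is positive and real-analytic, and $k_p$ is the Stein kernel.
- **MMD case:** $p$ is bounded away from $0$ and $\infty$, and $k_p$ denotes the centred kernel $k(x,y)-Pk(x)-Pk(y)+PPk$. Then $\|\mu\Phi\|$ is the maximum mean discrepancy between $\mu$ and $P$.

**Theorem 4 (beating Monte Carlo on $\mathbb T^d$).** In either case, run (1) on nonempty compact sets $\mathcal X_n\subseteq\mathbb T^d$, with fixed continuous $r,V\ge0$, with $m\to\infty$ and with $\lambda=O(1/m)$. Then
$$\|Q_m\Phi\|=o(m^{-1/2})$$
if and only if some probability measures $w_n$ on $\mathcal X_n$ satisfy $\|w_n\Phi\|=o(m^{-1/2})$.

Taking $\mathcal X_n=\mathbb T^d$, $w_n=P$ and $\lambda=0$ gives the rate $o(m^{-1/2})$ for Stein points and greedy MMD minimization ($r=0$), and for kernel herding ($r=\max\kappa-\kappa$).

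**What is not proved.** The little-$o$ statements come with no explicit rate, and for $m\le n^{1-\epsilon}$ the algorithm of [5] has a stronger KSD guarantee. On $\mathbb R^d$ with unmodified IMQ selection, we do not decide whether the KSD itself is $o(m^{-1/2})$.

## 3. Proof of Theorem 2

The proof of (3) is a greedy argument in the style of Jones [13]. For the uniform law on the circle, Brown and Steinerberger [10] observed an $L^1$ bound like (4) for infinitely many $m$. We reach every $m$ by the suffix-averaging device of Shamir and Zhang [14].

Let $j_t=J_t(x_t)=\min_{\mathcal X}J_t$. Then
$$j_t=\|S_t\|^2-\|S_{t-1}\|^2+r(x_t)+\lambda tV(x_t), \tag{6}$$
$$j_t\le wJ_t\le2\varepsilon\|S_{t-1}\|+w(\kappa+r)+\lambda t\,wV. \tag{7}$$
Hence $\|S_t\|^2\le(\|S_{t-1}\|+\varepsilon)^2+\sigma^2$. By induction $\|S_t\|\le t\varepsilon+\sigma\sqrt t$, which is (3).

For $u\le t$,
$$j_t-j_u\ge J_t(x_t)-J_u(x_t)\ge2\langle S_{t-1}-S_{u-1},\Phi(x_t)\rangle.$$
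Summing over $t$ gives
$$\sum_{t=u}^v\big(j_t-j_u+\kappa(x_t)\big)\ge\|S_v-S_{u-1}\|^2\ge0. \tag{8}$$

Run the algorithm for one more step, and let $\bar j_i$ be the mean of the last $i$ terms of $j_1,\dots,j_{m+1}$. By (8), $j_{m+1-i}\le\bar j_{i+1}+\bar\kappa$. Therefore
$$i\bar j_i=(i+1)\bar j_{i+1}-j_{m+1-i}\ge i\bar j_{i+1}-\bar\kappa.$$
By (6), $\bar j_{m+1}\ge0$. It follows that $j_{m+1}=\bar j_1\ge-\bar\kappa(1+\log m)$.

Since $J_{m+1}\ge j_{m+1}$ on $\mathcal X$, the negative part of $S_m$ satisfies $2w((S_m)_-)\le\sigma^2+\bar\kappa(1+\log m)$. Also $wS_m\le\varepsilon\|S_m\|\le2m\varepsilon^2+\sigma^2$. The identity $|S_m|=S_m+2(S_m)_-$ now gives (4). ∎

## 4. Proof of Theorem 1

**3 ⇒ 1.** Since $P\Phi=0$, the origin lies in the closed convex hull of $\Phi(\mathbb R^d)$. Given $\epsilon>0$, choose a finitely supported probability measure $\nu$ with $\|\nu\Phi\|<\epsilon$. Move each atom to a nearest point of $\mathcal X_n$ to obtain $w_n$. By continuity, $\|w_n\Phi\|\to\|\nu\Phi\|$, while $w_n(\kappa+r)$ and $w_nV$ stay bounded. So (3) gives $\limsup\mathrm{KSD}(Q_m)\le\epsilon$.

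**1 ⇒ 2** is (CC).

**2 ⇒ 3.** The portmanteau theorem gives the condition on open sets. A weak limit of measures supported on at most $M$ points is supported on at most $M$ points, so $m_n\to\infty$.

To treat $\lambda$, put $U_t=\|S_t\|^2+\lambda t\sum_{i\le t}V(x_i)$. For $t\ge2$, combine (6) and (7) with $2\varepsilon\|S_{t-1}\|\le\|S_{t-1}\|^2/(t-1)+t\varepsilon^2$. This gives
$$\frac{U_t}t\le\frac{U_{t-1}}{t-1}+\varepsilon^2+\lambda\,wV+\frac{w(\kappa+r)}t.$$
For $t=1$ the same bound holds without the first term on the right. Summing,
$$\lambda\,Q_mV\le\frac{U_m}{m^2}\le\varepsilon^2+\lambda\,wV+w(\kappa+r)\frac{1+\log m}m. \tag{9}$$

Suppose $\lambda_n\ge\lambda_0>0$ along a subsequence. Choose $x^*$ with $V(x^*)=0$, and put $P_\theta=(1-\theta)P+\theta\delta_{x^*}$. Since $0<PV<\infty$, for small $\theta>0$ we have
$$\|P_\theta\Phi\|^2/\lambda_0+P_\theta V=\theta^2\kappa(x^*)/\lambda_0+(1-\theta)PV<PV.$$
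The pair $(P_\theta\Phi,P_\theta V)$ lies in the closed convex hull of the range of $(\Phi,V)$. So some finitely supported $\nu$ also satisfies $\|\nu\Phi\|^2/\lambda_0+\nu V<PV$.

Move the atoms of $\nu$ into $\mathcal X_n$ and apply (9). Along the subsequence we get $\limsup Q_mV<PV$. But $V$ is continuous and nonnegative, so $Q_m\Rightarrow P$ implies $\liminf Q_mV\ge PV$. This is a contradiction. ∎

## 5. Gap functions

This section applies on both $\mathbb R^d$ and $\mathbb T^d$. Assume (CC), and consider a deterministic sequence of problems, with probability measures $w=w_n$ on $\mathcal X_n$, such that
$$m\to\infty,\quad \lambda m=O(1),\quad \sqrt m\,\|w\Phi\|\to0,\quad wf\to Pf\ \text{ for }f\in\{\kappa,r,V\}. \tag{R}$$
Define
$$a_t=J_t-j_t,\qquad e_t=j_t-wr-\lambda t\,wV.$$
Then $a_t\ge0$ on $\mathcal X_n$, $a_t(x_t)=0$, and
$$a_{t+1}-a_t=2\Phi(x_t)-e_{t+1}+e_t+\lambda(V-wV). \tag{10}$$

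**Lemma 5.** Under (R), $w\Rightarrow P$ and $Q_m\Rightarrow P$. Moreover,
$$0\le wa_t=P\kappa-e_t+o(1)\quad\text{uniformly in }t\le m, \tag{11}$$
$$m\|Q_m\Phi\|^2\le\frac1m\sum_{t\le m}e_t+o(1). \tag{12}$$

*Proof.* We have $wa_t=2wS_{t-1}+w\kappa-e_t$, and (3) gives $|wS_{t-1}|\le\varepsilon(m\varepsilon+\sigma\sqrt m)\to0$. This proves (11).

By (3) and (CC), $w\Rightarrow P$ and $Q_{\lceil\theta m\rceil}\Rightarrow P$ for every $\theta\in(0,1]$. Thus the empirical law of the pairs $(t/m,x_t)$ converges to $\mathrm{Unif}[0,1]\otimes P$. By (6),
$$\frac1m\sum_te_t-\frac{\|S_m\|^2}m=(Q_mr-wr)+\lambda m\Big(\frac1m\sum_t\frac tmV(x_t)-\frac{m+1}{2m}wV\Big).$$
Both brackets have nonnegative lower limit, because $r$ and $V$ are continuous and nonnegative. This proves (12). ∎

## 6. Proof of Theorem 3

As in [2], we compare with the importance weights $w=\sum_{i\le n}\omega(Z_i)\delta_{Z_i}/\sum_{i\le n}\omega(Z_i)$.

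**Lemma 6.** If $G$ is a measurable map of polynomial growth from $\mathbb R^d$ to a separable Hilbert space, then $\|wG-PG\|=O_P(n^{-1/2})$.

*Proof.* The law of $Z_i$ tends to $\Pi$ in total variation, so $\Pi$ inherits the exponential moment in (M). Hence $\tilde G=\omega(G-PG)$ satisfies $\Pi\tilde G=0$ and $\Pi\|\tilde G\|^4<\infty$.

For the stationary chain, the law of $(Z_1,Z_{1+j})$ is within $C\rho^j$ of $\Pi\otimes\Pi$ in total variation, for some $\rho<1$. By Cauchy–Schwarz,
$$|\mathbb E\langle\tilde G(Z_1),\tilde G(Z_{1+j})\rangle|\le C\rho^{j/2}.$$
Therefore $\|\sum_{i\le n}\tilde G(Z_i)\|=O_P(\sqrt n)$.

For a general initial law, the total variation distance between $(Z_i)_{i>j}$ and the stationary chain tends to $0$ as $j\to\infty$, and the first $j$ terms are $O_P(1)$. So the same conclusion holds. The same argument applied to $\omega-1$ gives $\frac1n\sum_{i\le n}\omega(Z_i)\to1$ in probability. ∎

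In Theorem 2 we therefore have $\varepsilon=O_P(n^{-1/2})$ and $\sigma=O_P(1)$. By (M) and a union bound, $\bar\kappa=O_P(\log n)$. Hence
$$\|Q_m\Phi\|=O_P(m^{-1/2}),\qquad \int|Q_m\Phi|\,dw=O_P\Big(\frac{\log m\log n}m\Big). \tag{13}$$

**Part (a).** The first claim is in (13). If $m=o(n)$, Lemma 6 shows that every subsequence has a further subsequence along which (R) holds almost surely. So it suffices to prove the bound under (R).

For any function $f$ and constant $z$, we have $2w|f-z|\ge w|f-wf|\ge w|f|-|wf|$. By (10),
$$wa_t+wa_{t+1}\ge w|a_{t+1}-a_t|\ge w|k_p(x_t,\cdot)|-\varepsilon\sqrt{\kappa(x_t)}-o(1).$$
Multiply by $\chi(x_t)$, where $\chi:\mathbb R^d\to[0,1]$ is continuous with compact support, and average over $t<m$. Since $Q_m\otimes w\Rightarrow P\otimes P$,
$$\liminf\frac2m\sum_{t\le m}wa_t\ge\iint\chi(x)|k_p(x,y)|\,P(dx)P(dy).$$
Let $\chi\uparrow1$ and apply (11) and (12).

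**Part (b).** Every $h\in\mathcal H$ has $Ph=0$. If $h=P(\psi\Phi)$, then
$$Q_mh=\int\psi\cdot(Q_m\Phi)\,dw+\big\langle Q_m\Phi,\;P(\psi\Phi)-w(\psi\Phi)\big\rangle.$$
By (13) and Lemma 6, this is $O_P(\log m\log n/m)+O_P((mn)^{-1/2})$. That proves the second claim. The bound is $o_P(m^{-1/2})$ because $\log n\le m^{1/5}$.

These $h$ form a dense subspace of $\mathcal H$. Indeed, a function orthogonal to all of them vanishes $P$-almost everywhere, hence everywhere by continuity. Density and the first bound in (13) give the first claim.

**Part (c).** Write $\phi(z)=\int e^{i\xi\cdot z}\Lambda(\xi)\,d\xi$. Expressing $\phi$ as a mixture of Gaussians gives
$$\Lambda(\xi)=C\int_0^\infty\tau^{\beta-1-d/2}e^{-c\tau-\ell^2|\xi|^2/(4\tau)}\,d\tau.$$
Thus $\Lambda$ is radial, has all moments, and is positive and continuous away from $0$. Restricting to $\tau\in[|\xi|^2,2|\xi|^2]$ shows that $\Lambda(\xi)\ge C^{-1}|\xi|^{2\beta-d}$ for $|\xi|\le1$.

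Use primes for the objects built from $k'$. For a finitely supported signed measure $\mu$, and for $\mu=P$, put $F_\mu(\xi)=\int(s(x)+i\xi)e^{i\xi\cdot x}\mu(dx)$. Since $\nabla_\xi e^{i\xi\cdot x}=ixe^{i\xi\cdot x}$,
$$\|\mu\Phi\|^2=\int|F_\mu|^2\Lambda\,d\xi,\qquad \|\mu\Phi'\|_{\mathcal H'}^2=\int(|F_\mu|^2+|\nabla F_\mu|^2)(1+|\xi|^2)\Lambda\,d\xi.$$
Integration by parts gives $F_P=0$, so $P\Phi'=0$. The map $\mu\Phi'\mapsto\mu\Phi$ extends to a bounded operator $\mathcal A:\mathcal H'\to\mathcal H$.

We show that $\mathcal A$ is compact. Suppose $\|\mu\Phi'\|_{\mathcal H'}\le1$, fix $0<a<1$, and split frequency space into three regions.

- The region $|\xi|>1/a$ contributes at most $a^2$ to $\|\mu\Phi\|^2$.
- On $a\le|\xi|\le1/a$, the functions $F_\mu$ form a precompact subset of $L^2$, by Rellich's theorem.
- For $|\xi|<a$, put $q(\rho)=\Lambda(\rho)\rho^{d-1}$. Since $\beta<1$, we have $\int_0^1d\rho/q(\rho)<\infty$. On each ray from the origin, Cauchy–Schwarz gives
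$$\sup_{\rho\le1}|F_\mu|^2\le\Big(\int_0^1(|F_\mu|+|\nabla F_\mu|)\,d\rho\Big)^2\le C\int_0^1(|F_\mu|^2+|\nabla F_\mu|^2)\,q\,d\rho.$$
So this region contributes at most $C\int_0^aq$, which tends to $0$ with $a$.

This proves compactness.

We have $\kappa'\le C\kappa^2$, so $\bar\kappa'=O_P(\log^2n)=O_P(m^{2/5})$. The proofs of (13) and (b) then show that $\sqrt m\,Q_m'\Phi'$ is bounded in probability in $\mathcal H'$, and that its inner product with each fixed vector tends to $0$ in probability. Approximating $\mathcal A$ in norm by finite-rank operators gives $\sqrt m\,\|Q_m'\Phi\|\to0$ in probability. ∎

## 7. Proof of Theorem 4

The chordal IMQ kernel $(c+\ell^{-2}\sum_i(2-2\cos z_i))^{-\beta}$ satisfies (5). The upper bound follows from analyticity. Its Fourier coefficients are
$$C\int_0^\infty\tau^{\beta-1}e^{-(c\ell^2+2d)\tau}\prod_iI_{|\xi_i|}(2\tau)\,d\tau,$$
and the Bessel bound $I_j(2\tau)\ge\tau^j/j!\ge1$ for $\tau\ge j$ gives the lower bound.

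The "only if" part of the theorem holds because $Q_m$ is a probability measure on $\mathcal X_n$. We prove the "if" part. In this section $\bar\kappa=\max_{\mathbb T^d}\kappa$, $B(x,\delta)$ is a ball, and $\|\cdot\|_1$ is the Lebesgue $L^1$ norm.

The following lemma shows that smoothness and equidistribution hold at the same spatial scale.

**Lemma 7.** (CC) holds on $\mathbb T^d$. Moreover, there is a constant $C$ such that the following hold for all $L\ge2$, with $\delta_L=1/\log_2L$.

(i) If $F\in\mathcal H$ and $\|F\|\le\sqrt{\bar\kappa}\,L^2$, then $F^*(x)=\sup_{B(x,2\delta_L)}|\nabla F|$ satisfies $\|F^*\|_1\le C\delta_L^{-1}(1+\|F\|_1)$.

(ii) If $\mu$ is a probability measure and $\|\mu\Phi\|\le L^{-1/4}$, then $\mu(B(x,\delta_L))\le C\delta_L^d$ for all $x$.

*Proof.* In the Stein case, $\mathcal H$ consists of the functions $\operatorname{div}g+s\cdot g$ with $g\in\mathcal H(k)^d$. In the MMD case it consists of the functions $g-Pg$ with $g\in\mathcal H(k)$. In both cases the norm is the least norm of such a $g$.

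(i) By (5), and analyticity of $s$ in the Stein case, $|\hat F(\xi)|\le C\|F\|e^{-a|\xi|}$ for some fixed $a>0$. Let $T$ be the Fourier truncation of $F$ to $|\xi|\le N=\lceil C_1/\delta_L\rceil$. If $C_1$ is large, then $\|F-T\|_{C^1}\le C$.

Fix a Schwartz function $v$ on $\mathbb R^d$ with $\hat v=1$ on the unit ball, and let $v_N$ be the periodization of $N^dv(N\cdot)$. Then $T=T*v_N$, so $T^*\le|T|*v_N^*$. Since $N\delta_L$ is bounded, $\|v_N^*\|_1\le CN$. This proves (i).

(ii) Let $T$ be a real trigonometric polynomial of degree at most $N\ge1$ in each variable, with $|T|\le1$. We claim that
$$|\mu T-PT|\le\epsilon+e^{CN}\epsilon^{-C}\|\mu\Phi\|\qquad(0<\epsilon\le1/2). \tag{14}$$
In the MMD case this holds because $\|T\|_{\mathcal H(k)}\le e^{CN}$.

In the Stein case put $g=p^{-1}\nabla\Delta^{-1}(p(T-PT))$, so that $\operatorname{div}g+s\cdot g=T-PT$. Since $p$ and $1/p$ are analytic, $|\hat g(\xi)|\le e^{CN-a|\xi|}$ for some fixed $a>0$. Truncate $g$ at degree $C_2(N+\log(1/\epsilon))$, with $C_2$ large. This changes $\operatorname{div}g+s\cdot g$ by at most $\epsilon$ uniformly. By (5), the truncation has norm at most $e^{CN}\epsilon^{-C}$ in $\mathcal H(k)^d$. This proves (14), and (CC) follows.

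Now let $T$ be the product Fejér kernel of order $N$, centred at $x$ and scaled to have maximum $1$. Then $T\ge0$, $T\ge C^{-1}$ on $B(x,1/N)$, and $PT\le CN^{-d}$. Take $\epsilon=e^{-N}$ and $N=\lceil c_1\log L\rceil$ with $c_1$ small. Then (14) gives $\mu(B(x,1/N))\le CN^{-d}$. Since $1/N\asymp\delta_L$, (ii) follows. ∎

By (CC), condition (R) holds for $w=w_n$, so Section 5 applies.

### Step 1. A second-moment bound

We have $j_1\ge0$. Fix $z\ge0$, and let $u+1,\dots,v$ be a maximal run of indices in $\{1,\dots,m\}$ with $j_t<-z$. Then $u\ge1$ and $j_u\ge-z$. So (8) gives
$$\sum_{t=u+1}^v(-j_t-z)\le(v-u+1)\bar\kappa\le2(v-u)\bar\kappa.$$
Put $y_t=(j_t)_-$ and sum over the runs:
$$\sum_{t\le m}(y_t-z)_+\le2\bar\kappa\,\#\{t\le m:y_t>z\}.$$
Taking $z=0$ gives $\sum y_t\le2\bar\kappa m$. Integrating over $z$ then gives $\sum y_t^2\le8\bar\kappa^2m$. The differences $j_t-e_t$ are bounded, and $e_t$ is bounded above by (11). Hence
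$$\frac1m\sum_{t\le m}e_t^2\le C. \tag{15}$$

### Step 2. A stationary limit

Pass to a subsequence along which $m\|Q_m\Phi\|^2$ tends to its upper limit. Let $\tau$ be uniform on $\{1,\dots,m\}$, and read indices modulo $m$. By (15), along a further subsequence, $(x_{\tau+t},e_{\tau+t})_{t\in\mathbb Z}$ converges in law to a stationary process $(X_t,\eta_t)_{t\in\mathbb Z}$.

We have $X_0\sim P$, $\mathbb E\eta_0^2<\infty$ and $\frac1m\sum e_t\to\mathbb E\eta_0$. By (12), it suffices to prove that
$$\mathbb E\eta_0\le0.$$

Define $Y_t\in\mathcal H$ by $Y_0=0$ and $Y_{t+1}-Y_t=\Phi(X_t)$. Define the random functions
$$D_{t,u}=2(Y_t-Y_u)-\eta_t+\eta_u,\qquad b_t=\sup_{u\in\mathbb Z}D_{t,u}\ge0.$$
We claim that, almost surely,
$$D_{t,u}(X_u)\ge0,\qquad Pb_t\le P\kappa-\eta_t. \tag{16}$$

Before the limit, $(a_t-a_u)(x_u)\ge0$, and $a_t-a_u\le a_t$ on $\mathcal X_n$. So (11) gives, for each fixed $M$ and $M<t\le m-M$,
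$$w\Big(\max_{|u-t|\le M}(a_t-a_u)\Big)\le P\kappa-e_t+o(1).$$
A fixed window around $\tau$ wraps around with probability tending to $0$. By (10), in a Skorokhod representation $a_{\tau+t}-a_{\tau+u}$ therefore converges to $D_{t,u}$ in the uniform norm, in probability. Since $w\Rightarrow P$, both inequalities pass to the limit. Letting $M\to\infty$ by monotone convergence proves (16).

Since $|D_{t,u}|\le b_t+b_u$ and $p$ is bounded below, (16) implies
$$\|Y_t-Y_u\|_1\le C(1+|\eta_t|+|\eta_u|). \tag{17}$$

Expanding squared norms and using stationarity gives the two identities
$$\mathbb E\sum_{u=0}^{L-1}D_{0,u}(X_u)=L\,P\kappa-\mathbb E\|Y_L\|^2,\qquad \mathbb E\sum_{u=-L}^{-1}D_{0,u}(X_u)=L\,P\kappa+\mathbb E\|Y_L\|^2. \tag{18}$$
The first identity and (16) show that $\mathbb E\|Y_L\|^2\le L\,P\kappa$.

For a block $I$ of $L\ge2$ consecutive integers, put
$$\mu_I=\frac1L\sum_{u\in I}\delta_{X_u},\qquad R_I=\delta_L^{-d}\sup_x\mu_I(B(x,\delta_L)).$$
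Call $I$ *good* if $\|\mu_I\Phi\|\le L^{-1/4}$. By Markov's inequality,
$$\Pr(I\text{ is not good})\le CL^{-1/2}. \tag{19}$$
If $I$ is good, then $R_I\le C$ by Lemma 7(ii). In every case $R_I\le\delta_L^{-d}$. Hence $\mathbb ER_I^2\le C$, uniformly in $I$.

### Step 3. Chaining over time scales

Put $L_i=2^{2^i}$, so that $L_{i+1}=L_i^2$ and $\delta_{L_i}=2^{-i}$. Fix $K\ge1$, and let $I_K=\{-L_K+1,\dots,0\}$. For $u\in I_K$ put $u_i=L_i\lceil u/L_i\rceil$. Then $|u_0-u|\le1$, $u_K=0$, and
$$Y_0-Y_u=(Y_{u_0}-Y_u)+\sum_{i<K}(Y_{u_{i+1}}-Y_{u_i}). \tag{20}$$

Fix $i<K$, and split $I_K$ into blocks $I$ of length $L_i$ on which $u_i$ is constant. On such a block, $F=Y_{u_{i+1}}-Y_{u_i}$ does not depend on $u$, and $\|F\|\le\sqrt{\bar\kappa}\,L_i^2$.

Define $F^*$ as in Lemma 7(i) with $L=L_i$. For every $y\in B(x,2^{-i})$ we have $\sup_{B(x,2^{-i})}|\nabla F|\le F^*(y)$. Average over $y$ and integrate against $\mu_I$:
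$$\int\sup_{B(x,2^{-i})}|\nabla F|\,\mu_I(dx)\le CR_I\|F^*\|_1\le C2^iR_I(1+\|F\|_1).$$
By (17) and Cauchy–Schwarz, the right side has expectation at most $C2^i$.

The first term in (20) has uniformly bounded gradient. Averaging over blocks and summing the geometric series in $i$ gives
$$\mathbb E\,\frac1{L_K}\sum_{u\in I_K}\ \sup_{B(X_u,2^{-K})}|\nabla D_{0,u}|\le C2^K. \tag{21}$$

### Step 4. Conclusion

Fix $\theta\in(0,1)$, and let $\rho_K$ be the probability density
$$\rho_K(y)=\frac{\mu_{I_K}(B(y,\theta2^{-K}))}{\operatorname{vol}B(0,\theta2^{-K})}\le C\theta^{-d}R_{I_K}.$$
Since $D_{0,0}=0$, the second identity in (18) gives
$$(1-L_K^{-1})P\kappa\le\mathbb E\,\frac1{L_K}\sum_{u\in I_K}D_{0,u}(X_u).$$
Replace each $D_{0,u}(X_u)$ by the mean of $D_{0,u}$ over $B(X_u,\theta2^{-K})$. By (21), this changes the right side by at most $C\theta$. Since $D_{0,u}\le b_0$,
$$(1-L_K^{-1})P\kappa\le\mathbb E\int\rho_Kb_0\,dy+C\theta, \tag{22}$$
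with $C$ independent of $K$ and $\theta$.

By (19) and Borel–Cantelli, almost surely $I_K$ is good for all large $K$. Then the densities $\rho_K$ are bounded uniformly in $K$, and $\rho_K\,dy\Rightarrow P$ by (CC). By (16), $b_0\in L^1$. Approximating $b_0$ in $L^1$ by continuous functions gives
$$\int\rho_Kb_0\,dy\to Pb_0\qquad\text{almost surely}.$$

The expectations converge as well. When $I_K$ is good, the integral is at most $C\theta^{-d}(1+|\eta_0|)$, so dominated convergence applies. By (19) and Cauchy–Schwarz, the complementary event contributes at most $C\theta^{-d}2^{Kd}L_K^{-1/4}$, which tends to $0$.

Letting $K\to\infty$ in (22) and using (16), we obtain
$$P\kappa\le\mathbb E\,Pb_0+C\theta\le P\kappa-\mathbb E\eta_0+C\theta.$$
Since $\theta$ is arbitrary, $\mathbb E\eta_0\le0$. This proves Theorem 4. ∎
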